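\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,esint,hyperref}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\DD}{\boldsymbol{D}}
\newcommand{\Dd}{\boldsymbol{D}^{d}}
\newcommand{\II}{\boldsymbol{I}}
\newcommand{\SSS}{\boldsymbol{S}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\VV}{\boldsymbol{V}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\dx}{\,\mathrm{d}x}
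\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the global well-posedness of strong solutions to the planar flows of compressible non-Newtonian fluids with a bounded rate of dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a compressible power-law fluid whose bulk viscosity keeps the divergence of the velocity bounded. The model is due to Feireisl, Liao and M\'alek, who constructed global weak solutions. On the two-dimensional torus, we prove that it has a unique global strong solution for every power-law index $p\ge2$ and every $C^1$ pressure law. The initial data may be arbitrarily large and may contain vacuum. Our estimates use only the monotonicity of the bulk law and the bound it places on the divergence. They therefore also give global existence and uniqueness for planar inhomogeneous incompressible power-law fluids with $p\geq 2$ and a merely bounded density, together with the persistence of $C^1$ regularity for density patches.
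\end{abstract}

\noindent\textbf{Keywords:} Compressible non-Newtonian fluid, power-law fluid, global strong solution, uniqueness, vacuum, density patch

\smallskip
\noindent\textbf{AMS Classification:} 35Q35, 76A05, 76N10, 76D03

\section{Introduction}

This paper concerns large-data strong solutions for a compressible non-Newtonian fluid in a two-dimensional periodic domain. The system under study is
\begin{align}
\pa_t\rho+\dv(\rho\uu)&=0,\label{mass}\\
\rho\big(\pa_t\uu+(\uu\cdot\nabla)\uu\big)-\dv\SSS(\Dd\uu)&=\nabla\big(\lambda-P(\rho)\big),\label{mom}\\
\dv\uu&=h(\lambda),\label{bulk}
\end{align}
posed in $Q_T:=\Omega\times I$, with $\Omega=\R^2/\mathbb Z^2$ and $I=[0,T]$. The unknowns are the density $\rho\ge0$, the velocity $\uu$ and the scalar bulk stress $\lambda$. We write $\DD\uu$ for the symmetric gradient and $\Dd\uu=\DD\uu-\frac12(\dv\uu)\II$ for its traceless part. The initial conditions are $\rho(\cdot,0)=\rho_0$ and $\uu(\cdot,0)=\uu_0$.

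The shear stress has the form $\SSS(\DD)=2\nu(|\DD|^2)\DD$ with $\nu\in C^\infty([0,\infty))$. We assume that there are $p\ge2$ and $K_1,K_2>0$ such that, for all $\BB,\DD\in\R^{2\times2}$,
\begin{equation}\label{P1}
K_1\,\omega(\DD)|\BB|^2\le \pa\SSS(\DD)\BB:\BB\le K_2\,\omega(\DD)|\BB|^2,
\qquad \omega(\DD):=(1+|\DD|^2)^{\frac{p-2}{2}}.
\end{equation}
The main example is the power law $\nu(s)=\nu_0(1+s)^{\frac{p-2}2}$. The shear-thinning Carreau law $\nu(s)=\nu_\infty+\nu_0(1+s)^{\frac{r-2}2}$, with $1<r<2$ and $\nu_\infty>0$, is also admissible with $p=2$. For the pressure and the bulk law we require only that
\begin{equation}\label{P2}
P\in C^1([0,\infty)),\qquad h\in C^1(\R)\ \text{is bounded and nondecreasing},\qquad h(0)=0.
\end{equation}
Two choices of $h$ are of particular interest. The first is the law of Feireisl, Liao and M\'alek \cite{FLM}, which for parameters $a,b>0$ reads
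\begin{equation}\label{FLMlaw}
h(\lambda)=\frac{\lambda}{b(1+|\lambda|^a)^{1/a}},\qquad\text{that is,}\qquad
\lambda=\frac{b\dv\uu}{(1-b^a|\dv\uu|^a)^{1/a}}.
\end{equation}
The second is $h\equiv0$, which describes an incompressible fluid of variable density.

For compressible Newtonian fluids, global weak solutions were constructed by Lions \cite{Lions2} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Global strong solutions with large data were obtained in the plane by Vaigant and Kazhikhov \cite{VK}, for a bulk viscosity that grows with the density; see \cite{HL,LLY} for later improvements. All these works rest on the effective viscous flux, a combination of $\dv\uu$ and $P(\rho)$ that is smoother than either term. This gain is lost when the shear stress is nonlinear.

The non-Newtonian theory is correspondingly less developed. Mamontov \cite{Mam} obtained weak solutions for exponentially growing viscosities. For \eqref{FLMlaw} with a power-law shear viscosity, global weak solutions in three dimensions were constructed in \cite{FLM}. Related existence results are given in \cite{PS,BS}, and dissipative solutions are treated in \cite{AFN}. Strong solutions are known for short times, by the work of Kalousek, M\'acha and Ne\v casov\'a \cite{KMN} (see also \cite{AT}), and for all times in one space dimension (see, e.g., \cite{FWZ}). To our knowledge, global existence and uniqueness for large data has remained open for compressible power-law fluids in every dimension $d\ge2$, including the model of \cite{FLM}. We settle this question for that model when $d=2$.

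In the incompressible case, Lions \cite{Lions1} asked whether a patch of density keeps the regularity of its boundary. For planar Newtonian fluids the answer is positive; see \cite{LZ,DM,HSWZ} and the recent paper \cite{Vio}. For power-law fluids of constant density, planar regularity was studied in \cite{KMS}. When the density is variable and merely bounded, we know only of results on weak solutions, such as \cite{GG,FR}. Our method gives uniqueness and the persistence of $C^1$ patches in this setting.

Our starting point is the scheme by which Choi, Kang and Ko \cite{CKK}, building on Diening and R\r u\v zi\v cka \cite{DR}, constructed local strong solutions for fluids with a concentration-dependent power-law index. They combine three quantities: the energy of the equation differentiated in space, with the inertia treated as a right-hand side; the energy of the equation differentiated in time; and an $L^q$ norm, $q>d$, of the gradient of the scalar field on which the stress depends. We apply this scheme with the density as the scalar field and, following Hoff \cite{Hoff1}, with material derivatives in place of time derivatives.

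The density does not diffuse, and we want a global result. The estimate for $\nabla\rho$ must therefore be linear up to one logarithm. Two stationary estimates make this possible. The first bounds $\nabla\uu$ in $\BMO$ using only the bound on $\dv\uu$. It is obtained by comparison with incompressible flows, for which decay estimates are due to Diening, Kaplick\'y and Schwarzacher \cite{DKS}. This bound makes the viscosity a Muckenhoupt weight, which leads to the second estimate: a linear bound for $\nabla^2\uu$ in $L^q$, $q>2$, that does not depend on $\|\nabla\uu\|_\infty$ or on $h'$. It takes the place of the effective viscous flux.

Section \ref{sec:prelim} contains the notation, the quoted results and the main theorems. In Section \ref{sec:approx} we introduce a relaxed system and derive uniform estimates for it. Existence is proved in Section \ref{sec:limit} and uniqueness in Section \ref{sec:unique}. Section \ref{sec:inc} treats incompressible fluids with bounded density, and Section \ref{sec:conc} concludes.

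\section{Preliminaries and main results}\label{sec:prelim}

Functions on $\Omega$ are identified with periodic functions on $\R^2$. We abbreviate $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$ and $\|\cdot\|_{k,r}=\|\cdot\|_{W^{k,r}(\Omega)}$. The means of $f$ over $\Omega$ and over a ball $B\subset\R^2$ are $\mean f$ and $\mean f_B$, and $\theta B$ is the concentric ball with radius multiplied by $\theta$. We use the convention $(\nabla\uu)_{ij}=\pa_ju_i$, and the divergence of a matrix is taken row by row. The operator $\Delta^{-1}$ annihilates constants. The material derivative is $\dot f=\pa_tf+\uu\cdot\nabla f$, and $A\simeq B$ means $C^{-1}A\le B\le CA$.

Let $\M$ be the space of symmetric traceless $2\times2$ matrices. In the plane, $\dv\Dd\uu=\frac12\Delta\uu$. Hence
\begin{equation}\label{korn}
\nabla\uu=2\nabla\Delta^{-1}\dv\Dd\uu,\qquad
\sigma=2\Dd\Delta^{-1}\dv\sigma\quad\text{for }\sigma:\Omega\to\M\text{ with }\mean\sigma=0.
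\end{equation}
The second identity holds because, at each nonzero frequency, the symbol of $\Dd$ is an injective map between two-dimensional spaces.

Let $\Phi$ be the convex potential of $\SSS$ with $\Phi(0)=0$, and put $\VV(\xi)=\omega(\xi)^{1/2}\xi$. The following are standard consequences of \eqref{P1} (see, e.g., \cite[Section 2]{DKS}): $\Phi(\xi)\simeq\SSS(\xi):\xi\simeq|\xi|^2+|\xi|^p$, and
\begin{equation}\label{mono}
\begin{aligned}
(\SSS(\xi)-\SSS(\zeta)):(\xi-\zeta)&\simeq|\VV(\xi)-\VV(\zeta)|^2\simeq\omega(\xi)|\xi-\zeta|^2+|\xi-\zeta|^p,\\
|\SSS(\xi)-\SSS(\zeta)|&\le C\omega(\xi)|\xi-\zeta|+C|\xi-\zeta|^{p-1}.
\end{aligned}
\end{equation}
The counterparts of the two energies of \cite{DR,CKK} are
\[
\calI_{p,r}(\uu):=\int_\Omega\omega(\Dd\uu)^{\frac r2}|\nabla\Dd\uu|^r\dx,\qquad
\calJ_p(\uu):=\int_\Omega\omega(\Dd\uu)|\Dd\dot\uu|^2\dx.
\]

The next lemma collects classical facts. See \cite{Stein} for (i) and the first line of (ii), \cite{KT} for the logarithmic inequality, and \cite{CLMS} for (iii). Part (iv) follows at once from Poincar\'e's inequality.

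\begin{lemma}\label{tools}
Let $1<r<\infty$ and $q>2$.
\begin{itemize}
\item[\rm(i)] A Fourier multiplier whose symbol is smooth away from the origin and homogeneous of degree zero is bounded on $\BMO$. It is bounded on $L^r(\Omega;\mu\dx)$ for every periodic Muckenhoupt weight $\mu\in A_r$, with a norm controlled by the $A_r$ constant of $\mu$.
\item[\rm(ii)] If $\mean f=0$, then
\begin{gather*}
\|f\|_r\le C\|f\|_{\BMO}\le C\|\nabla f\|_2,\qquad \|f\|_{r+1}^{r+1}\le C\|f\|_r^r\|f\|_{\BMO},\\
\|f\|_\infty\le C(1+\|f\|_{\BMO})\log(e+\|\nabla f\|_q).
\end{gather*}
\item[\rm(iii)] $\big|\int_\Omega\phi\det\nabla\uu\dx\big|\le C\|\nabla\phi\|_2\|\nabla\uu\|_2^2$.
\item[\rm(iv)] If $0\le\rho\le\rho^*$ and $\mean\rho\ge m>0$, then $\|f\|_{1,2}\le C(\rho^*,m)\big(|\mean{\rho f}|+\|\nabla f\|_2\big)$.
\end{itemize}
\end{lemma}

By \eqref{korn} and (i), the norms of $\nabla\uu$ and $\Dd\uu$ are equivalent in $L^r$ and in $\BMO$, and so are the norms of $\nabla^2\uu$ and $\nabla\Dd\uu$ in $L^r$. We use this without comment.

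We need one result from nonlinear regularity theory. For a matrix field $\xi$ on a ball $B$, set
\[
\mathsf e(\xi,B):=\Big(\fint_B|\VV(\xi)-\mean{\VV(\xi)}_B|^2\dx\Big)^{\frac12}.
\]

\begin{lemma}[Theorem 3.8 in \cite{DKS}]\label{decay}
There are $\gamma,C>0$, depending only on $p,K_1,K_2$, with the following property. Let $B\subset\R^2$ be a ball and let $z\in W^{1,p}(B;\R^2)$ be divergence-free. Suppose that $\int_B\SSS(\DD z):\DD\phi\dx=0$ for all divergence-free $\phi\in W^{1,p}_0(B;\R^2)$. Then
\[
\mathsf e(\DD z,\theta B)\le C\theta^\gamma\,\mathsf e(\DD z,B)\qquad\text{for all }\theta\in(0,1].
\]
\end{lemma}

Summation over dyadic radii then gives, with $C$ independent of $\theta$,
\begin{equation}\label{means}
|\mean{\VV(\DD z)}_{\theta B}-\mean{\VV(\DD z)}_B|\le C\,\mathsf e(\DD z,B).
\end{equation}

We call $(\rho,\uu,\lambda)$ a \emph{strong solution} on $I$ if it satisfies \eqref{mass}--\eqref{bulk} almost everywhere, attains the initial data and, for some $q>2$,
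\begin{gather}
0\le\rho\in L^\infty(I;W^{1,q}(\Omega)),\qquad\pa_t\rho\in L^\infty(I;L^q(\Omega)),\label{class1}\\
\uu\in L^\infty(I;W^{2,2}(\Omega))\cap L^2(I;W^{2,q}(\Omega)),\quad
\pa_t\uu\in L^2(I;W^{1,2}(\Omega)),\quad\lambda\in L^2(I;W^{1,q}(\Omega)).\label{class2}
\end{gather}
Our main results are the following two theorems.

\begin{theorem}\label{existence}
Assume \eqref{P1} and \eqref{P2}, and let $q_0>2$. Let $\rho_0,\lambda_0\in W^{1,q_0}(\Omega)$ and $\uu_0\in W^{2,q_0}(\Omega)$ satisfy $\rho_0\ge0$, $\mean{\rho_0}>0$ and
\begin{equation}\label{compat}
\dv\uu_0=h(\lambda_0),\qquad
\dv\SSS(\Dd\uu_0)+\nabla(\lambda_0-P(\rho_0))=\sqrt{\rho_0}\,\kk\quad\text{for some }\kk\in L^2(\Omega).
\end{equation}
Then, for every $T>0$, the system \eqref{mass}--\eqref{bulk} has a strong solution on $[0,T]$, and $\rho\dot\uu\in L^\infty(I;L^2(\Omega))$.
\end{theorem}

\begin{theorem}\label{uniqueness}
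Under the assumptions of Theorem \ref{existence}, any two strong solutions on $[0,T]$ have the same $\rho$, $\uu$ and $\nabla\lambda$. If $h$ is strictly increasing, they also have the same $\lambda$.
\end{theorem}

\begin{remark}
The second condition in \eqref{compat} is the usual compatibility condition at vacuum \cite{CCK}. It holds automatically if $\min\rho_0>0$. For the law \eqref{FLMlaw}, the first condition just says that $\max|\dv\uu_0|<1/b$. No smallness is assumed, and $P$ need not be monotone. The exponent $q$ that we obtain depends on $T$ and on the size of the data.
\end{remark}

\begin{remark}
The theorems also give a regularity criterion when $h$ is unbounded, for instance when the bulk viscosity is constant. Suppose that a solution with data as above is strong on each compact subinterval of $[0,T^*)$, where $T^*<\infty$, and that $|\dv\uu|\le\beta$. It then solves the system with $h$ replaced by $\chi\circ h$, where $\chi$ is smooth, bounded, nondecreasing and equal to the identity on $[-\beta,\beta]$. Hence $\rho$ and $\uu$ have the regularity \eqref{class1}--\eqref{class2} on all of $[0,T^*]$.
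\end{remark}

\section{Approximation and uniform estimates}\label{sec:approx}

\subsection{The relaxed system}

We may assume $q_0\le4$. Throughout this section the laws and the data are smooth. More precisely, $h,P\in C^\infty(\R)$ with $h'>0$, $h(0)=0$ and $|h|\le\beta$, while $\rho_0>0$, $\uu_0$ and $\lambda_0$ are smooth with $\dv\uu_0=h(\lambda_0)$. We write
\[
\TT:=\SSS(\Dd\uu)-\pi\II,\qquad\pi:=P(\rho)-\lambda,
\]
and put $\ww_0:=\rho_0^{-1}\dv\TT_0$, where $\TT_0$ is the initial stress. Fix $T>0$ and a number $M_0$ with
\begin{equation}\label{M0}
\beta+\|\rho_0\|_\infty+\mean{\rho_0}^{-1}+\|\nabla\rho_0\|_{q_0}+\|\uu_0\|_{2,q_0}+\|\lambda_0\|_{1,q_0}
+\|\sqrt{\rho_0}\,\ww_0\|_2+\|P\|_{C^1([0,e^{\beta T}\|\rho_0\|_\infty])}\le M_0.
\end{equation}

A Galerkin scheme would not preserve the stationary estimates below. Instead we relax the inertia, in the manner of a Yosida approximation. For $\tau\in(0,1]$ with $\tau\|\ww_0\|_4^2\le1$, we consider
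\begin{equation}\label{relax}
\dot\rho+\rho\dv\uu=0,\qquad\tau\dot\ww+\ww=\dot\uu,\qquad\rho\ww=\dv\TT,\qquad\dv\uu=h(\lambda),
\end{equation}
with initial values $\rho_0,\uu_0,\ww_0$. The field $\vv:=\uu-\tau\ww$ satisfies $\dot\vv=\ww$. As in the approach of Ebin and Marsden \cite{EM} to the Euler equations, this system is an ordinary differential equation in Lagrangian coordinates.

\begin{lemma}\label{local}
Let $\alpha\in(0,1)$. There are $T^*\in(0,\infty]$ and a solution of \eqref{relax} on $[0,T^*)$ such that the flow map $X$ of $\uu$, as well as $\uu\circ X$ and $\ww\circ X$, depend smoothly on $t$ with values in $C^{2,\alpha}$. If $T^*<\infty$, then $\|\uu\|_{C^{1,\alpha}}+\|\lambda\|_\infty$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Write $X=\mathrm{id}+\chi$, $F=\II+\nabla\chi$, $\tilde\uu=\uu\circ X$ and $\tilde\vv=\vv\circ X$. Let $\tilde\TT$ be the stress computed from the velocity gradient $\nabla\tilde\uu F^{-1}$, the bulk stress $h^{-1}(\tr(\nabla\tilde\uu F^{-1}))$ and the density $\rho_0/\det F$. By the Piola identity, \eqref{relax} is equivalent to
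\begin{equation}\label{lagr}
\pa_t\chi=\tilde\uu,\qquad\pa_t\tilde\vv=\frac{\tilde\uu-\tilde\vv}\tau,\qquad
\mathcal F(\chi,\tilde\vv,\tilde\uu):=\rho_0\frac{\tilde\uu-\tilde\vv}\tau-\dv(\tilde\TT\cof F)=0.
\end{equation}
Consider the open subset of $(C^{2,\alpha})^3$ on which $\det F>0$ and $\tr(\nabla\tilde\uu F^{-1})\in h(\R)$ throughout $\Omega$. On this set $X$ is a covering map of degree one, hence a diffeomorphism, and $\mathcal F$ is a smooth map into $C^{0,\alpha}$. Moreover, $\mathcal F(0,\uu_0-\tau\ww_0,\uu_0)=0$.

In Eulerian variables, the quadratic form of $\pa_{\tilde\uu}\mathcal F$ is
\[
\int_\Omega\Big(\frac\rho\tau|\phi|^2+\pa\SSS(\Dd\uu)\Dd\phi:\Dd\phi+\frac{(\dv\phi)^2}{h'(\lambda)}\Big)\dx.
\]
It is coercive on $W^{1,2}$ and satisfies the Legendre--Hadamard condition. By the Lax--Milgram lemma and Schauder theory, $\pa_{\tilde\uu}\mathcal F:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism. Coercivity also shows that $\mathcal F(\chi,\tilde\vv,\cdot)$ is strictly monotone on its convex domain, so it has at most one zero. By the implicit function theorem, this zero is a smooth function of $(\chi,\tilde\vv)$ near any solution of $\mathcal F=0$. The Picard--Lindel\"of theorem now gives a solution on a maximal interval $[0,T^*)$.

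Suppose that $T^*<\infty$ and that $\|\uu\|_{C^{1,\alpha}}+\|\lambda\|_\infty$ stays bounded. Then $\chi,\tilde\uu,\tilde\vv$ are bounded in $C^{1,\alpha}$, $\det F$ is bounded away from zero, and $\dv\uu$ stays in a compact subset of $h(\R)$. Carrying out the differentiation in $\mathcal F=0$ gives a system
\[
A_1\nabla^2\tilde\uu=A_2\nabla^2\chi+A_3,
\]
in which the $A_i$ are smooth functions of $(x,\nabla\chi,\tilde\vv,\tilde\uu,\nabla\tilde\uu)$. They are bounded in $C^{0,\alpha}$, and $A_1$ is uniformly elliptic. Schauder's estimate yields $\|\tilde\uu\|_{C^{2,\alpha}}\le C(1+\|\chi\|_{C^{2,\alpha}})$, so Gr\"onwall's inequality bounds $\chi,\tilde\uu,\tilde\vv$ in $C^{2,\alpha}$.

By \eqref{lagr}, $(\chi,\tilde\vv)$ therefore converges in $C^{2,\alpha}$ as $t\to T^*$. Along a sequence of times, $\tilde\uu$ converges in $C^2$ to an element of $C^{2,\alpha}$, and the limit triple is an admissible zero of $\mathcal F$. The implicit function theorem at this triple, together with the uniqueness of the zero, continues the solution beyond $T^*$. This contradicts maximality.
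\end{proof}

\subsection{Estimates for the stationary problem}

In this subsection time is frozen. The first lemma adapts the comparison scheme of \cite{DKS} to fields of nonzero divergence. No relation between $\pi$ and $\uu$ is assumed in it.

\begin{lemma}\label{bmo}
Let $\uu\in C^2(\Omega)$ and $\pi\in C^1(\Omega)$ satisfy $\dv\SSS(\Dd\uu)-\nabla\pi=\ff$ and $|\dv\uu|\le\beta$. Then
\[
\|\nabla\uu\|_{\BMO}\le C\Big(1+\|\nabla\uu\|_p+\|\ff\|_2^{\frac1{p-1}}\Big),
\]
where $C$ depends only on $p,K_1,K_2$ and $\beta$.
\end{lemma}

\begin{proof}
Let $K$ denote the quantity in parentheses. Define
\[
\xi=\Dd\uu,\qquad G=2\Dd\Delta^{-1}\ff,\qquad\Theta=\Dd\nabla\Delta^{-1}\dv\uu,\qquad y=\uu-\nabla\Delta^{-1}\dv\uu.
\]
Then $\ff=\dv G$, $\dv y=0$ and $\xi=\DD y+\Theta$. By Lemma \ref{tools}, $\|G\|_{\BMO}\le CK^{p-1}$ and $\|\Theta\|_{\BMO}\le C$.

\emph{Step 1: comparison.} Fix a ball $B$ and put $H=\Theta-\mean\Theta_B$ and $G_B=G-\mean G_B$. The field $y_B=y+\mean\Theta_Bx$ is divergence-free, and $\DD y_B=\xi-H$. Let $z$ minimize $\int_B\Phi(\DD z)\dx$ among the divergence-free fields in $y_B+W^{1,p}_0(B)$, and put $\zeta=\DD z$. Testing the equations for $\uu$ and $z$ with $y_B-z$ gives
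\[
\int_B(\SSS(\xi)-\SSS(\zeta)):(\xi-\zeta)\dx=\int_B(\SSS(\xi)-\SSS(\zeta)):H\dx+\int_BG_B:(\xi-\zeta-H)\dx.
\]
We apply \eqref{mono} and Young's inequality, and then the inequalities of H\"older and John--Nirenberg. Since $(1+|\xi|)^p\le C(1+|\VV(\xi)|^2)$, this gives
\begin{equation}\label{comp}
\fint_B|\VV(\xi)-\VV(\zeta)|^2\dx\le C\fint_B\big(\omega(\xi)|H|^2+|H|^p+|G_B|^{p'}\big)\dx
\le CK^2\Big(K^p+\fint_B|\VV(\xi)|^2\dx\Big)^{1-\frac2p}.
\end{equation}

\emph{Step 2: iteration.} Let $\theta\in(0,\frac12)$ and $L\ge\theta^{-1-\gamma}$ be constants to be chosen. Set
\[
\ell=LK,\qquad m(B)=\ell^{\frac p2}+|\mean{\VV(\xi)}_B|.
\]
We claim that
\begin{equation}\label{claim}
\mathsf e(\xi,B)\le\ell\,m(B)^{1-\frac2p}\qquad\text{for every ball $B$ of radius at most $1$.}
\end{equation}
Suppose that the inequality holds for some ball $B$, and abbreviate $\mu=m(B)^{1-2/p}$. Since $\ell\le m(B)^{2/p}$, we have $\mathsf e(\xi,B)\le m(B)$. The right-hand side of \eqref{comp} is thus at most $CK^2\mu^2$, and in particular $\mathsf e(\zeta,B)\le C\ell\mu$. Lemma \ref{decay} and \eqref{means} then give
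\begin{align*}
\mathsf e(\xi,\theta B)&\le C\theta^\gamma\ell\mu+C\theta^{-1}K\mu\le C_1\theta^\gamma\ell\mu,\\
|\mean{\VV(\xi)}_{\theta B}-\mean{\VV(\xi)}_B|&\le C\ell\mu+C\theta^{-1}K\mu\le C_1\ell\mu,
\end{align*}
where $C_1$ does not depend on $\theta$ or $L$. By Young's inequality, $C_1\ell\mu\le\frac12m(B)+C\ell^{p/2}$. The second line therefore implies $m(B)\le C_2m(\theta B)$, with $C_2\ge1$ also independent of $\theta$ and $L$. We choose $\theta$ so that $C_1C_2\theta^\gamma\le1$. The first line then shows that the inequality in \eqref{claim} holds for $\theta B$.

For balls with radius in $[\theta,1]$, we have $\mathsf e(\xi,B)\le C\theta^{-1}K^{p/2}\le\ell^{p/2}\le\ell\,m(B)^{1-2/p}$, once $L$ is fixed large enough. Thus \eqref{claim} follows by induction.

\emph{Step 3: conclusion.} Let $B$ have radius at most $1$, and choose $\xi_0\in\M$ with $\VV(\xi_0)=\mean{\VV(\xi)}_B$. If $|\VV(\xi_0)|\le\ell^{p/2}$, then \eqref{mono} and \eqref{claim} give $\fint_B|\xi-\xi_0|^p\dx\le C\ell^p$. Otherwise they give
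\[
\omega(\xi_0)\fint_B|\xi-\xi_0|^2\dx\le C\ell^2|\VV(\xi_0)|^{2-\frac4p}\le C\ell^2\omega(\xi_0).
\]
In both cases $\fint_B|\xi-\xi_0|\dx\le CK$. On larger balls, $\fint_B|\xi|\dx\le C\|\xi\|_1\le CK$ by periodicity.
\end{proof}

The next lemma is a weighted estimate of Meyers type \cite{Mey}, proved by an interpolation argument in the spirit of \cite{Sn}. Its point is that the constants depend neither on $h$ nor on $\|\nabla\uu\|_\infty$.

\begin{lemma}\label{meyers}
Let $\uu\in C^2(\Omega)$ and $\lambda\in C^1(\Omega)$ satisfy
\[
\dv\SSS(\Dd\uu)+\nabla\lambda=\ff,\qquad\dv\uu=h(\lambda),\qquad\|\nabla\uu\|_{\BMO}\le M_1.
\]
There are $q_1\in(2,4]$ and $C$, depending only on $p,K_1,K_2$ and $M_1$, such that
\[
\|\nabla^2\uu\|_r^r+\calI_{p,r}(\uu)\le C\|\ff\|_r^r\qquad\text{for }2\le r\le q_1.
\]
\end{lemma}

\begin{proof}
Write $\xi=\Dd\uu$, $\omega=\omega(\xi)$, $\mathbb A=\pa\SSS(\xi)$ and $h'=h'(\lambda)$.

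\emph{Step 1: the weight.} On any ball $B$, the ratio $(1+|\xi|)/(1+|\mean\xi_B|)$ and its reciprocal are both at most $1+|\xi-\mean\xi_B|$. By the John--Nirenberg inequality,
\[
\fint_B(1+|\xi|)^s\dx\le C(s,M_1)(1+|\mean\xi_B|)^s\qquad\text{for every }s\in\R.
\]
Hence each real power of $\omega$ belongs to each class $A_r$, $1<r<\infty$, with a constant controlled by $M_1$ and the exponents involved.

\emph{Step 2: a linear operator.} For $\M$-valued fields define $\calQ\sigma=\sqrt2\,\Delta^{-1}\dv\dv\sigma$. Its adjoint is $\calQ^*z=\sqrt2\,\Dd\nabla\Delta^{-1}z$. The identity $\dv\Dd=\frac12\Delta$ gives
\[
\calQ\calQ^*z=z-\mean z,\qquad\sqrt2\,\calQ\Dd\phi=\dv\phi.
\]
In particular, $\Pi=\calQ^*\calQ$ satisfies $(\mathrm{Id}-\Pi)\calQ^*=0$. Let $\vartheta=h'\omega/(2+h'\omega)$, so that $0\le\vartheta\le1$. Given $\eta:\Omega\to\M$, put $\psi=\omega^{-1/2}\eta$ and $\sigma=\mathbb A\psi$, and define $\calT\eta=(t_1,t_2)$ by
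\[
t_1=\omega^{-\frac12}(\mathrm{Id}-\Pi)\sigma,\qquad t_2=(1-\vartheta)\omega^{\frac12}\calQ\psi+\vartheta\omega^{-\frac12}\calQ\sigma.
\]
By Step 1 and Lemma \ref{tools}(i), the functions $t_1$, $b_1=\omega^{1/2}\calQ\psi$ and $b_2=\omega^{-1/2}\calQ\sigma$ are bounded in $L^r$ by $C\|\eta\|_r$ for $\frac43\le r\le4$. So $\calT$ and $\calT^*$ are bounded on $L^r$ in this range.

We have the pointwise inequality $b_1b_2\le|t_2|(|b_1|+|b_2|)$. Indeed, it is trivial if $b_1b_2\le0$, and otherwise the convex combination $t_2$ satisfies $|t_2|\ge\min\{|b_1|,|b_2|\}$. Therefore
\[
K_1\|\eta\|_2^2\le\int_\Omega\sigma:\psi\dx=\int_\Omega(t_1:\eta+b_1b_2)\dx\le C\|\calT\eta\|_2\|\eta\|_2.
\]
It follows that $\calT^*\calT$ has spectrum in an interval $[c_0,C_0]$ with $c_0>0$. The operator $\mathrm{Id}-C_0^{-1}\calT^*\calT$ has norm at most $1-c_0/C_0$ on $L^2$ and at most $C$ on $L^4$. By the Riesz--Thorin theorem, there is $q_1>2$ such that its norm on $L^r$ is at most $1-c_0/(2C_0)$ for $2\le r\le q_1$. For such $r$,
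\begin{equation}\label{lower}
\|\eta\|_r\le C\|\calT^*\calT\eta\|_r\le C\|\calT\eta\|_r.
\end{equation}

\emph{Step 3: the differentiated equation.} Take $\eta=\omega^{1/2}\pa_k\xi$, so that $\psi=\Dd\pa_k\uu$ and $\sigma=\pa_k\SSS(\xi)$. Put $z=\pa_k\lambda$. Both $\sigma$ and $z$ have mean zero, and
\[
\dv\sigma+\nabla z=\pa_k\ff,\qquad\sqrt2\,\calQ\psi=h'z.
\]
By \eqref{korn}, the first equation reads $\sigma+\sqrt2\,\calQ^*z=\Gamma$ with $\Gamma=2\pa_k\Dd\Delta^{-1}\ff$. Hence $(\mathrm{Id}-\Pi)\sigma=(\mathrm{Id}-\Pi)\Gamma$ and $\calQ\sigma+\sqrt2\,z=\calQ\Gamma$. Eliminating $z$ gives $2\calQ\psi+h'\calQ\sigma=h'\calQ\Gamma$. Thus
\[
\calT\eta=\big(\omega^{-\frac12}(\mathrm{Id}-\Pi)\Gamma,\ \vartheta\omega^{-\frac12}\calQ\Gamma\big).
\]
Since $\omega\ge1$, we obtain $\|\calT\eta\|_r\le C\|\ff\|_r$, and \eqref{lower} completes the proof.
\end{proof}

\subsection{A priori estimates}

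We return to the solution of Lemma \ref{local} and work on $J=[0,\min\{T,T^*\})$. Constants now depend only on $T,M_0,p,q_0,K_1,K_2$ and on the exponents of the norms being estimated. In particular, they do not depend on $\tau$, $\alpha$, $h'$ or $\min\rho_0$. We write
\[
\xi=\Dd\uu,\qquad g=\dv\uu,\qquad E=1+\|\nabla\uu\|_p^p,\qquad Y=\int_\Omega\rho|\ww|^2\dx.
\]
Since $|g|\le\beta$, we have $0<\rho\le e^{\beta T}\|\rho_0\|_\infty$. So $P=P(\rho)$ and $\dot P=-\rho P'(\rho)g$ are bounded by $C$. We repeatedly use the transport formulas
\[
\ddt\int_\Omega\rho f\dx=\int_\Omega\rho\dot f\dx,\qquad\ddt\int_\Omega f\dx=\int_\Omega(\dot f+gf)\dx.
\]
They show that $\mean\rho$ is constant. Since $\rho\ww$ is a divergence, $\mean{\rho\ww}=0$. Hence $\mean{\rho\dot\uu}=0$ and $\mean{\rho\uu}$ is constant. Lemma \ref{tools}(iv) then gives
\begin{equation}\label{poinc}
\|\uu\|_{1,2}\le C(1+\|\nabla\uu\|_2),\qquad\|\dot\uu\|_{1,2}^2\le C\|\nabla\dot\uu\|_2^2\le C\calJ_p(\uu).
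\end{equation}

The material derivative of $\nabla\uu$ is $\nabla\dot\uu-(\nabla\uu)^2$. By the Cayley--Hamilton theorem, $(\nabla\uu)^2=g\nabla\uu-(\det\nabla\uu)\II$. Consequently,
\begin{equation}\label{kin}
\Dd\dot\uu=\dot\xi+g\xi,\qquad\dv\dot\uu=\dot g+g^2-2\det\nabla\uu,\qquad
(\det\nabla\uu)^{\boldsymbol\cdot}+g\det\nabla\uu=\cof\nabla\uu:\nabla\dot\uu.
\end{equation}
Both $\det\nabla\uu$ and $\cof\nabla\uu:\nabla\dot\uu$ have mean zero. Finally, the third equation of \eqref{relax} and Lemma \ref{bmo} give
\begin{gather}
\pi-\mean\pi=\pi_1+\pi_2,\qquad\pi_1=\Delta^{-1}\dv\dv\SSS(\xi),\qquad\pi_2=-\Delta^{-1}\dv(\rho\ww),\label{press}\\
\|\nabla\uu\|_{\BMO}\le C\big(E^{\frac1p}+Y^{\frac1{2(p-1)}}\big).\label{bmot}
\end{gather}

\begin{lemma}\label{first}
We have $\sup_JE+\int_JY\dt\le C$.
\end{lemma}

\begin{proof}
Testing $\rho\ww=\dv\TT$ with $\uu=\vv+\tau\ww$ gives
\[
\frac12\ddt\int_\Omega\rho|\vv|^2\dx+\tau Y+\int_\Omega\big(\SSS(\xi):\xi+\lambda h(\lambda)\big)\dx=\int_\Omega Pg\dx\le C.
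\]
Since $\lambda h(\lambda)\ge0$, it follows that
\begin{equation}\label{zero}
\int_J\Big(E+\int_\Omega\lambda h(\lambda)\dx\Big)\dt\le C.
\end{equation}

Next, let $\Psi(\lambda)=\int_0^\lambda sh'(s)\ds$. Then $0\le\Psi(\lambda)\le\lambda h(\lambda)$, and $\lambda\dot g$ is the material derivative of $\Psi(\lambda)$. Define
\[
\mathcal E=C_*+\int_\Omega\big(\Phi(\xi)+\Psi(\lambda)-Pg\big)\dx+\frac\tau2Y,
\]
where the constant $C_*$ is so large that $E\le C\mathcal E$. Note that $\mathcal E(0)\le C$. Testing with $\dot\uu=\ww+\tau\dot\ww$ and using \eqref{kin}, we obtain
\begin{equation}\label{firstid}
\mathcal E'+Y=\int_\Omega g\big(\Phi(\xi)+\Psi(\lambda)-\SSS(\xi):\xi-\lambda g-\dot P\big)\dx-2\int_\Omega\pi\det\nabla\uu\dx.
\end{equation}
The first integral is at most $CE+C\int_\Omega\lambda h(\lambda)\dx$. In the second we replace $\pi$ by $\pi_1+\pi_2$. Lemma \ref{tools} and \eqref{bmot} give
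\begin{align*}
\Big|\int_\Omega\pi_1\det\nabla\uu\dx\Big|&\le C\|\SSS(\xi)\|_{\frac{p+1}{p-1}}\|\nabla\uu\|_{p+1}^2
\le C\big(1+\|\nabla\uu\|_{p+1}^{p+1}\big)\le CE\big(E+Y^{\frac12}\big),\\
\Big|\int_\Omega\pi_2\det\nabla\uu\dx\Big|&\le C\|\rho\ww\|_2\|\nabla\uu\|_2^2\le CEY^{\frac12}.
\end{align*}
By Young's inequality,
\[
\mathcal E'+\tfrac12Y\le CE\,\mathcal E+C\int_\Omega\lambda h(\lambda)\dx.
\]
The lemma follows from \eqref{zero} and Gr\"onwall's inequality.
\end{proof}

\begin{lemma}\label{second}
We have
\[
\sup_J\big(Y+\|\nabla\uu\|_{\BMO}\big)+\int_J\big(\calJ_p(\uu)+\|\dot\uu\|_{1,2}^2+\tau\|\sqrt\rho\,\dot\ww\|_2^2\big)\dt\le C.
\]
\end{lemma}

\begin{proof}
Put $Z=1+Y$. Lemma \ref{first}, \eqref{press} and \eqref{bmot} show that, for every $r<\infty$,
\begin{equation}\label{Zbounds}
\|\nabla\uu\|_{\BMO}+\|\nabla\uu\|_r+\|\SSS(\xi)\|_r+\|\pi-\mean\pi\|_r+\|\lambda-\mean\lambda\|_r\le CZ^{\frac12}.
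\end{equation}
In two dimensions the cofactor map is linear and multiplicative, so $\pa_t\cof F=(\cof\nabla\uu\circ X)\cof F$. Differentiating the last equation of \eqref{lagr} in time therefore gives
\[
\rho\dot\ww=\dv\big(\dot\TT+\TT\cof\nabla\uu\big).
\]
We test this with $\dot\uu=\ww+\tau\dot\ww$ and find
\begin{equation}\label{secondid}
\frac12Y'+\tau\|\sqrt\rho\,\dot\ww\|_2^2+\mathrm A_1+\mathrm A_2=\mathrm A_3,
\end{equation}
where
\[
\mathrm A_1=\int_\Omega\pa\SSS(\xi)\dot\xi:\Dd\dot\uu\dx,\qquad
\mathrm A_2=\int_\Omega\dot\lambda\dv\dot\uu\dx,\qquad
\mathrm A_3=\int_\Omega\big(\dot P\II-\TT\cof\nabla\uu\big):\nabla\dot\uu\dx.
\]

By \eqref{P1}, \eqref{kin} and Lemma \ref{first},
\[
\mathrm A_1\ge\frac{K_1}2\calJ_p(\uu)-C\int_\Omega\omega(\xi)g^2|\xi|^2\dx\ge\frac{K_1}2\calJ_p(\uu)-C.
\]
In $\mathrm A_3$ we may replace $\pi$ by $\pi-\mean\pi$. H\"older's inequality and \eqref{Zbounds} then give $|\mathrm A_3|\le CZ\|\nabla\dot\uu\|_2$.

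The term $\mathrm A_2$ needs more care, because we have no control of $\dot\lambda$ that is uniform in $h$. Let $\Xi(\lambda)=\int_0^\lambda h(s)^2\ds$ and
\[
R=\int_\Omega\big(\Xi(\lambda)-2\lambda\det\nabla\uu\big)\dx.
\]
Using \eqref{kin}, $g=h(\lambda)$ and the transport formula, we obtain
\[
\mathrm A_2=\int_\Omega h'(\lambda)\dot\lambda^2\dx+R'-\int_\Omega g\,\Xi(\lambda)\dx+2\int_\Omega(\lambda-\mean\lambda)\cof\nabla\uu:\nabla\dot\uu\dx.
\]
The first term is nonnegative, and the last is bounded in modulus by $CZ\|\nabla\dot\uu\|_2$. Since $|\Xi(\lambda)|\le\beta\lambda g$ and $\mean g=0$,
\[
\int_\Omega|\Xi(\lambda)|\dx\le\beta\int_\Omega(\lambda-\mean\lambda)g\dx\le CZ^{\frac12}.
\]
Moreover, Lemma \ref{tools}(ii) and Lemma \ref{first} give
\[
\Big|\int_\Omega\lambda\det\nabla\uu\dx\Big|\le\|\lambda-\mean\lambda\|_3\|\nabla\uu\|_3^2
\le CZ^{\frac12}\big(\|\nabla\uu\|_2^2\|\nabla\uu\|_{\BMO}\big)^{\frac23}\le CZ^{\frac56}.
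\]
Thus $|R|\le CZ^{5/6}$. For a large constant $C_*$, the function $\mathcal Y=C_*+\frac12Y+R$ therefore satisfies $\mathcal Y\simeq Z$. Inserting these estimates in \eqref{secondid} and using \eqref{poinc}, we arrive at
\[
\mathcal Y'+\tau\|\sqrt\rho\,\dot\ww\|_2^2+\frac{K_1}4\calJ_p(\uu)\le CZ\,\mathcal Y.
\]
Here $Z$ is integrable in time by Lemma \ref{first}, and $Y(0)\le M_0^2$. Gr\"onwall's inequality, \eqref{poinc} and \eqref{bmot} finish the proof.
\end{proof}

\subsection{Application of the logarithmic Gr\"onwall inequality}

It remains to control the gradient of the density. We use a logarithmic argument of Beale--Kato--Majda type \cite{BKM}.

\begin{lemma}\label{third}
There is $q\in(2,q_0)$, depending only on $T,M_0,p,q_0,K_1,K_2$, such that
\[
\sup_J\big(\|\nabla\rho\|_q+\|\uu\|_{2,2}\big)+\int_J\big(\|\uu\|_{2,q}^2+\|\lambda\|_{1,q}^2\big)\dt\le C.
\]
Moreover, $T^*>T$ if we take $\alpha=1-\frac2q$ in Lemma \ref{local}.
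\end{lemma}

\begin{proof}
We integrate $\tau\dot\ww+\ww=\dot\uu$ along particle paths and take norms in $L^4(\rho_0\dx)$. This gives
\[
\|\rho^{\frac14}\ww(t)\|_4\le e^{-\frac t\tau}\|\rho_0^{\frac14}\ww_0\|_4+\frac1\tau\int_0^te^{-\frac{t-s}\tau}\|\rho^{\frac14}\dot\uu(s)\|_4\ds.
\]
Recall that $\tau\|\ww_0\|_4^2\le1$. Lemma \ref{second} and Young's convolution inequality then yield
\begin{equation}\label{w4}
\int_J\|\rho\ww\|_4^2\dt\le C,\qquad\sup_J\|\rho\ww\|_4\le C\tau^{-\frac12}.
\end{equation}

By Lemma \ref{second}, Lemma \ref{meyers} applies at each time, with one and the same $M_1$ and with $\ff=\rho\ww+\nabla P(\rho)$. After decreasing $q_1$, we may assume $q_1\le q_0$. Thus
\begin{equation}\label{ell}
\|\nabla^2\uu\|_r+\calI_{p,r}(\uu)^{\frac1r}\le C\big(\|\rho\ww\|_r+\|\nabla P(\rho)\|_r\big),\qquad2\le r\le q_1.
\end{equation}
Put $N=e+\|\nabla\rho\|_{q_1}$. The material derivative of $\nabla\rho$ equals $-(\nabla\uu)^\top\nabla\rho-g\nabla\rho-\rho\nabla g$, so
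\[
N'\le C\|\nabla\uu\|_\infty N+C\|\nabla^2\uu\|_{q_1}.
\]
By \eqref{ell}, $\|\nabla^2\uu\|_{q_1}\le C(N+\|\rho\ww\|_4)$. By Lemma \ref{tools}(ii) and the $\BMO$ bound, $\|\nabla\uu\|_\infty\le C(\log N+\|\rho\ww\|_4)$. Hence
\[
(\log N)'\le C\log N+C\|\rho\ww\|_4,
\]
and $\sup_JN\le C$ follows from \eqref{w4}. The asserted bounds on $\uu$ now follow from \eqref{ell}, \eqref{w4}, \eqref{poinc} and Lemma \ref{second}.

Let $q=\frac12(2+q_1)$. The $\BMO$ bound controls $\omega(\xi)^{1/2}$ in every $L^s$ with $s<\infty$. So H\"older's inequality gives $\|\nabla\SSS(\xi)\|_q\le C\calI_{p,q_1}(\uu)^{1/q_1}$. Since $\nabla\lambda=\rho\ww+\nabla P(\rho)-\dv\SSS(\xi)$, we get $\|\nabla\lambda\|_q\le C(1+\|\rho\ww\|_4)$. Because $h(\lambda)$ has mean zero and $h$ vanishes only at the origin, the continuous function $\lambda(\cdot,t)$ has a zero. Therefore $\|\lambda\|_{1,q}\le C(1+\|\rho\ww\|_4)$, which gives the bound on $\lambda$.

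The exponent $q$ does not depend on $\alpha$, so we may take $\alpha=1-2/q$. The second estimate in \eqref{w4} then shows that $\|\uu\|_{C^{1,\alpha}}+\|\lambda\|_\infty\le C\tau^{-1/2}$ on $J$. By Lemma \ref{local}, $T^*>T$.
\end{proof}

\section{Proof of Theorem \ref{existence}}\label{sec:limit}

We first regularize the laws and the data so that \eqref{M0} holds uniformly. Let $\eta_n$ denote standard mollifiers, on $\R$ or on $\Omega$ as appropriate, and put
\[
h_n=\eta_n*h-(\eta_n*h)(0)+\tfrac1n\arctan.
\]
Then $h_n'>0$, $h_n(0)=0$ and $|h_n|\le\beta:=2\|h\|_\infty+2$. Also $h_n\to h$ in $C^1_{\rm loc}(\R)$.

By the intermediate value theorem, there is a constant $c_n$ with $|c_n|\le\|\lambda_0\|_\infty$ such that $\lambda_0^n=\eta_n*\lambda_0+c_n$ satisfies $\mean{h_n(\lambda_0^n)}=0$. Along a subsequence, $c_n\to c$. The function $h(\lambda_0+c)-h(\lambda_0)$ has one sign and mean zero, so it vanishes. Hence $h_n(\lambda_0^n)\to\dv\uu_0$ in $W^{1,q_0}(\Omega)$. The smooth fields
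\[
\uu_0^n=\eta_n*\big(\uu_0-\nabla\Delta^{-1}\dv\uu_0\big)+\nabla\Delta^{-1}h_n(\lambda_0^n)
\]
therefore satisfy $\dv\uu_0^n=h_n(\lambda_0^n)$ and converge to $\uu_0$ in $W^{2,q_0}(\Omega)$.

Extend $P$ to a function in $C^1(\R)$, and set
\[
\TT_0^n=\SSS(\Dd\uu_0^n)+\big(\lambda_0^n-(\eta_n*P)(\eta_n*\rho_0)\big)\II,\qquad
\varepsilon_n=\big\|\dv\TT_0^n-\eta_n*(\sqrt{\rho_0}\,\kk)\big\|_2.
\]
By \eqref{compat}, $\varepsilon_n\to0$. Finally, define
\[
\kappa_n=\varepsilon_n^2+\tfrac1n,\qquad\rho_0^n=\eta_n*\rho_0+\kappa_n,\qquad P_n=(\eta_n*P)(\cdot-\kappa_n).
\]
With these choices, $\TT_0^n$ is exactly the initial stress of the regularized problem. The Cauchy--Schwarz inequality gives $|\eta_n*(\sqrt{\rho_0}\,\kk)|^2\le(\eta_n*\rho_0)(\eta_n*|\kk|^2)$. Hence $\ww_0^n=(\rho_0^n)^{-1}\dv\TT_0^n$ satisfies
\[
\big\|\sqrt{\rho_0^n}\,\ww_0^n\big\|_2\le\|\kk\|_2+1,
\]
and \eqref{M0} holds with a number $M_0$ independent of $n$.

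Choose $\tau_n\in(0,\frac1n]$ with $\tau_n\|\ww_0^n\|_4^2\le1$. Section \ref{sec:approx} provides solutions $(\rho^n,\uu^n,\ww^n,\lambda^n)$ of \eqref{relax} on $[0,T]$ that satisfy Lemmas \ref{second} and \ref{third} uniformly in $n$. Since $\|(\uu^n\cdot\nabla)\uu^n\|_{1,2}\le C\|\uu^n\|_{2,2}^2$, the derivatives $\pa_t\uu^n$ are bounded in $L^2(I;W^{1,2}(\Omega))$. By the continuity equation, $\pa_t\rho^n$ is bounded in $L^\infty(I;L^q(\Omega))$. A subsequence thus converges weakly or weakly-$*$ in the spaces \eqref{class1}--\eqref{class2} to a triple $(\rho,\uu,\lambda)$. By the Aubin--Lions lemma, we also have
\[
\rho^n\to\rho\quad\text{in }C(Q_T),\qquad\uu^n\to\uu\quad\text{in }C(I;W^{1,r}(\Omega))\quad\text{for all }r<\infty.
\]
These convergences identify the initial values and give \eqref{mass}. They also imply that $\SSS(\Dd\uu^n)\to\SSS(\Dd\uu)$ and $P_n(\rho^n)\to P(\rho)$ in $L^2(Q_T)$, and that $\dot\uu^n\rightharpoonup\dot\uu$ in $L^2(I;W^{1,2}(\Omega))$.

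By Lemma \ref{second},
\[
\|\rho^n\dot\uu^n-\rho^n\ww^n\|_{L^2(Q_T)}=\tau_n\|\rho^n\dot\ww^n\|_{L^2(Q_T)}\le C\tau_n^{\frac12}\to0.
\]
Passing to the limit in $\rho^n\ww^n=\dv\TT^n$ yields \eqref{mom} in the sense of distributions. It holds almost everywhere because each of its terms is an integrable function. The bound on $Y$ gives $\rho\dot\uu\in L^\infty(I;L^2(\Omega))$.

To identify the bulk law we use Minty's argument. For $\mu\in L^2(Q_T)$, the monotonicity of $h_n$ gives
\[
\int_{Q_T}\big(\dv\uu^n-h_n(\mu)\big)(\lambda^n-\mu)\dx\dt\ge0.
\]
The first factor converges strongly in $L^2(Q_T)$ and the second weakly, so the inequality holds for $\uu$, $h$ and $\lambda$. Taking $\mu=\lambda-s\phi$ with $\phi\in L^2(Q_T)$, dividing by $s>0$ and letting $s\to0$, we obtain \eqref{bulk}. This completes the proof.\qed

\section{Proof of Theorem \ref{uniqueness}}\label{sec:unique}

Let $(\rho_i,\uu_i,\lambda_i)$, $i=1,2$, be strong solutions with the same data. Put $\varrho=\rho_1-\rho_2$, $\boldsymbol U=\uu_1-\uu_2$ and $\dot\uu_2=\pa_t\uu_2+(\uu_2\cdot\nabla)\uu_2$. By \eqref{class2}, $\dot\uu_2\in L^2(I;W^{1,2}(\Omega))$ and $\nabla\uu_2\in L^2(I;L^\infty(\Omega))$. With $\TT_i$ denoting the two stresses, we have
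\[
\rho_1\big(\pa_t\boldsymbol U+(\uu_1\cdot\nabla)\boldsymbol U\big)-\dv(\TT_1-\TT_2)=-\varrho\,\dot\uu_2-\rho_1(\boldsymbol U\cdot\nabla)\uu_2.
\]
We test with $\boldsymbol U$. The term $(\lambda_1-\lambda_2)\dv\boldsymbol U$ is nonnegative, since $h$ is nondecreasing. Using \eqref{mono} and Lemma \ref{tools}(iv), we find $c>0$ such that
\begin{equation}\label{diff}
\ddt\|\sqrt{\rho_1}\,\boldsymbol U\|_2^2+2c\|\boldsymbol U\|_{1,2}^2\le C(1+\|\nabla\uu_2\|_\infty)\|\sqrt{\rho_1}\,\boldsymbol U\|_2^2+2|\mathrm B|,
\end{equation}
where
\[
\mathrm B=\int_\Omega\big((P(\rho_1)-P(\rho_2))\dv\boldsymbol U-\varrho\,\dot\uu_2\cdot\boldsymbol U\big)\dx.
\]

Let $d(t)=\int_0^t\|\boldsymbol U\|_{1,2}^2\ds$. The difference of the densities solves $\pa_t\varrho+\dv(\varrho\uu_1)=-\dv(\rho_2\boldsymbol U)$. Since $\rho_2\in L^\infty(I;W^{1,q}(\Omega))$ with $q>2$, we have $\|\dv(\rho_2\boldsymbol U)\|_2\le C\|\boldsymbol U\|_{1,2}$. As $\dv\uu_1$ is bounded,
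\[
\ddt\|\varrho\|_2^2\le C\|\varrho\|_2^2+C\|\boldsymbol U\|_{1,2}^2,
\]
and so $\|\varrho(t)\|_2^2\le Cd(t)$. H\"older's inequality and the embedding $W^{1,2}\hookrightarrow L^4$ now give
\begin{equation}\label{Best}
|\mathrm B|\le C\big(1+\|\dot\uu_2\|_{1,2}\big)\,d^{\frac12}\,\|\boldsymbol U\|_{1,2}.
\end{equation}
Inserting this in \eqref{diff} and using Young's inequality, we obtain
\[
\ddt\big(\|\sqrt{\rho_1}\,\boldsymbol U\|_2^2+cd\big)\le C\big(1+\|\nabla\uu_2\|_\infty+\|\dot\uu_2\|_{1,2}^2\big)\big(\|\sqrt{\rho_1}\,\boldsymbol U\|_2^2+cd\big).
\]
The coefficient is integrable in time, so $d\equiv0$ by Gr\"onwall's inequality. Hence $\uu_1=\uu_2$ and $\rho_1=\rho_2$. The statements about $\lambda$ follow from \eqref{mom} and \eqref{bulk}.\qed

\section{Incompressible problem}\label{sec:inc}

\subsection{Main theorem for bounded densities}

When $h\equiv0$, the term $P(\rho)$ can be absorbed into the unknown pressure $\pi$. The system becomes
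\begin{equation}\label{inc}
\pa_t\rho+\dv(\rho\uu)=0,\qquad\rho\dot\uu-\dv\SSS(\DD\uu)+\nabla\pi=0,\qquad\dv\uu=0.
\end{equation}
In this case no regularity of the density is needed.

\begin{theorem}\label{patch}
Assume \eqref{P1}, and let $q_0>2$. Let $0\le\rho_0\in L^\infty(\Omega)$ with $\mean{\rho_0}>0$, and let $\uu_0\in W^{2,q_0}(\Omega)$ be divergence-free. Suppose that
\[
\dv\SSS(\DD\uu_0)-\nabla\pi_0=\sqrt{\rho_0}\,\kk\qquad\text{for some }\pi_0\in W^{1,q_0}(\Omega)\text{ and }\kk\in L^2(\Omega),
\]
which is automatic if $\rho_0$ is bounded away from zero. Then, for every $T>0$, the system \eqref{inc} has a solution with these initial data such that $0\le\rho\in L^\infty(Q_T)$ and $(\uu,\pi)$ has the regularity \eqref{class2} for some $q>2$. Here the continuity equation is understood in the sense of distributions. The triple $(\rho,\uu,\nabla\pi)$ is unique in this class.

The flow map $X(t)$ of $\uu$ is a $C^{1,1-2/q}$ diffeomorphism of $\Omega$, and $\rho(t)=\rho_0\circ X(t)^{-1}$. In particular, a density patch whose boundary is initially $C^1$ keeps a $C^1$ boundary for all time.
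\end{theorem}

\subsection{Proof of Theorem \ref{patch}}

\emph{Existence.} We repeat the construction of Section \ref{sec:limit} with $h=0$, $P=0$ and $\lambda_0=-\pi_0$, so that $P_n=0$. The norm $\|\nabla\rho_0\|_{q_0}$ was used in Section \ref{sec:approx} only to estimate $\nabla\rho$, and through it the term $\nabla P(\rho)$ in \eqref{ell}. That term now vanishes. Hence Lemmas \ref{first}--\ref{third} hold with $\|\nabla\rho_0\|_{q_0}$ deleted from \eqref{M0}, except for the bound on $\nabla\rho$.

The convergence of $\uu^n$ and $\lambda^n$ is unchanged. The densities $\rho^n$ are bounded in $L^\infty(Q_T)$, and $\pa_t\rho^n$ is bounded in $L^\infty(I;W^{-1,2}(\Omega))$. So a subsequence converges weakly-$*$ in $L^\infty(Q_T)$ and strongly in $C(I;W^{-1,2}(\Omega))$. Together with $\dot\uu^n\rightharpoonup\dot\uu$ in $L^2(I;W^{1,2}(\Omega))$, this gives $\rho^n\dot\uu^n\to\rho\dot\uu$ in the sense of distributions. We obtain a solution of \eqref{inc} with $\pi=-\lambda$.

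Every solution in the stated class has $\uu\in L^2(I;C^{1,1-2/q}(\Omega))$. Its flow therefore consists of measure-preserving $C^{1,1-2/q}$ diffeomorphisms, and the only bounded solution of the continuity equation is $\rho_0\circ X(t)^{-1}$.

\emph{Uniqueness.} We keep the notation of Section \ref{sec:unique}. Inequality \eqref{diff} remains valid with $P=0$, so it suffices to prove \eqref{Best}. For this we compare the two flows $X_1,X_2$, lifted to $\R^2$. This idea goes back to Hoff \cite{Hoff2}, and the use of the maximal function follows \cite{CDL}.

Since $\uu_2\in L^1(I;W^{1,\infty}(\Omega))$ and $X_1$ preserves measure, Gr\"onwall's inequality gives
\[
\|X_1(t)-X_2(t)\|_4\le C\int_0^t\|\boldsymbol U\|_4\ds\le Cd(t)^{\frac12}.
\]
Put $\phi=\dot\uu_2\cdot\boldsymbol U$, so that $\|\nabla\phi\|_{4/3}\le C\|\dot\uu_2\|_{1,2}\|\boldsymbol U\|_{1,2}$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $x$ and $y$ outside a null set,
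\[
|\phi(x)-\phi(y)|\le C|x-y|\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(y)\big).
\]
Both flows preserve measure, and $\mathcal M$ is bounded on $L^{4/3}(\Omega)$. Therefore
\[
|\mathrm B|=\Big|\int_\Omega\rho_0\,(\phi\circ X_1-\phi\circ X_2)\dx\Big|\le C\|X_1-X_2\|_4\|\nabla\phi\|_{\frac43},
\]
which implies \eqref{Best}. As before, $\uu_1=\uu_2$. Then $X_1=X_2$, and hence $\rho_1=\rho_2$ and $\nabla\pi_1=\nabla\pi_2$.\qed

\section{Conclusion}\label{sec:conc}

We have shown that the compressible power-law model of Feireisl, Liao and M\'alek has a unique global strong solution on the two-dimensional torus, for all $p\ge2$ and for large data with vacuum. The same estimates give global existence, uniqueness and the persistence of $C^1$ density patches for planar inhomogeneous incompressible fluids with $p\geq 2$. What turns the local scheme of \cite{DR,CKK} into a global one is the pair of stationary estimates in Lemmas \ref{bmo} and \ref{meyers}. The first gives a logarithmic bound for $\|\nabla\uu\|_\infty$, and the second makes the dependence of $\nabla^2\uu$ on $\nabla\rho$ linear.

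Several questions are left open here. We have not proved that smooth data produce smooth solutions, nor that the exponent $q$ can be chosen independently of $T$. For unbounded $h$, in particular for a constant bulk viscosity, we obtain only a regularity criterion. Finally, the argument uses periodicity and the dimension two in an essential way, so domains with boundary and three-dimensional flows will require further ideas.

\end{document}
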